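\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\newtheorem{Corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb R}

\title{A short proof of the splitting theorem for Lorentzian length spaces with non-negative timelike curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Beran, Ohanyan, Rott and Solis that a connected, regularly localisable, globally hyperbolic Lorentzian length space with global non-negative timelike curvature splits if it contains a complete timelike line. By a convexity argument in one real variable, the squared time separation between a point and a line is a quadratic polynomial in the parameter of the line. This formula shows that the Busemann function is affine and that the line can exchange signals with every point. It also yields a parallel line through each point and computes the time separation between any two such lines. No angles, co-rays or inextendibility results are used, and two hypotheses of the original theorem, timelike geodesic prolongation and properness of the background metric, become unnecessary.
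\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A splitting theorem says that a non-negatively curved space which contains a line is a product. For complete Riemannian manifolds this is due to Toponogov \cite{Top} under a sectional curvature bound and to Cheeger and Gromoll \cite{CG} under a Ricci bound. Milka \cite{Mil} proved it for Alexandrov spaces, see also \cite[Sec.\ 10.5]{BBI} and \cite{AKP}. A recurring step in these arguments is to show that the Busemann function of the line is affine, cf.\ \cite{Inn}.

In Lorentzian signature, Beem, Ehrlich, Markvorsen and Galloway \cite{BEMG} treated globally hyperbolic spacetimes with a timelike sectional curvature bound. The Ricci case was settled by Eschenburg, Galloway and Newman \cite{Esc,Gal,New}, and a simpler, elliptic proof for it was found by Braun, Gigli, McCann, Ohanyan and S\"amann \cite{BGMOS}. More recently, Gigli, Graf, McCann, Ohanyan, Woolgar and Zanardini \cite{GGMOWZ} obtained a quantitative version of \cite{BEMG} from the convexity of the time separation and estimates on its gradient flow. All of these Lorentzian results concern manifolds.

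For the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS}, the splitting theorem is due to Beran, Ohanyan, Rott and Solis \cite[Thm.\ 1.4]{BORS}. Its global curvature assumption was relaxed to a local one in \cite{BHNR} by means of a globalisation theorem, and a counterpart for upper curvature bounds appears in \cite{BBCGRR}. To our knowledge, the argument of \cite{BORS} is the only existing proof of the synthetic theorem. It constructs asymptotes to the given line $\gamma$ by the limit curve theorem, and uses Alexandrov lemmas and the continuity of hyperbolic angles to show that they are timelike and complete. It then proves that they join up to lines, that parallels are unique, and that any two asymptotic lines are parallel. This splits the set $I(\gamma)$ of points lying both in the future and in the past of $\gamma$. The inextendibility theorem of \cite{GKS} finally shows that $I(\gamma)$ is the whole space.

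In this work we give a direct proof of the following statement.

\begin{Theorem}[Splitting]\label{thm:main}
Suppose that the Lorentzian length space $(X,d,\ll,\leq,\tau)$ is connected, regularly localisable and globally hyperbolic, and has global non-negative timelike curvature. If $X$ contains a complete timelike line, then there exist a proper, strictly intrinsic metric space $S$ of Alexandrov curvature $\geq0$ and a homeomorphism $f:\R\times S\to X$ from the Lorentzian product onto $X$ which preserves $\tau$ and $\leq$.
\end{Theorem}

This contains \cite[Thm.\ 1.4]{BORS}, where it is assumed in addition that $d$ is proper and that $X$ has the timelike geodesic prolongation property.

The proof rests on one formula. If $\alpha$ is a complete timelike line parametrised by $\tau$-arclength and $p\in I(\alpha)$, then
\begin{equation}\label{eq:intro}
\max\{\tau(p,\alpha(t)),\tau(\alpha(t),p)\}^2=(t-b)^2-r^2
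\end{equation}
whenever the left hand side is positive, with constants $b$ and $r$ depending on $p$. In Minkowski space this is the classical expression of the interval through the radar time $b$ and radar distance $r$ that the observer $\alpha$ assigns to $p$. Geometrically, \eqref{eq:intro} is a form of the stacking principle of \cite[Sec.\ 4.1]{BORS}, which goes back to \cite[Lem.\ 10.5.4]{BBI}. We derive it from the convexity of the squared time separation, a formulation of the curvature bound due in this setting to Beran, Kunzinger and Rott \cite{BKR}.

The main saving comes from the order in which \eqref{eq:intro} is used. We first deduce that $b$ is affine along timelike maximisers, and from this that $I(\alpha)=X$ for every line $\alpha$. Next we parametrise the maximisers from a point to the far ends of $\gamma$ by the radar time of $\gamma$. Their speeds are then explicit and tend to $1$, so their limit is automatically a complete timelike line. Finally, \eqref{eq:intro} applied to two such lines is already the formula for the time separation of a product. The metric on the set of these lines, and the use of timelike diamonds to identify the topology, are taken from \cite{BORS}, see also \cite{BBCGRR}. The proof quotes no results about Lorentzian length spaces other than the basic facts from \cite{KS} recalled in Section \ref{subsec:LLS}.

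Section \ref{sec:basic} contains these facts and the comparison inequality. In Section \ref{sec:lines} we prove \eqref{eq:intro} and construct the parallel lines. Section \ref{sec:proof} assembles them into the splitting, and Section \ref{sec:appl} records some cases which were not covered before.

\subsection*{Notation and conventions}

We write $\R^{1,1}$ for the Minkowski plane and $\bar\tau$ for its time separation. The sets $I^\pm(x)$ and $J^\pm(x)$ are the timelike and causal futures and pasts, and $I(x,y)=I^+(x)\cap I^-(y)$ and $J(x,y)=J^+(x)\cap J^-(y)$ are the timelike and causal diamonds. We put
\[
T(x,y):=\max\{\tau(x,y),\tau(y,x)\}
\]
and call $x,y$ \emph{timelike related} if $T(x,y)>0$. Causal curves are future directed and not constant on any subinterval. A metric space is \emph{proper} if its closed balls are compact, and \emph{strictly intrinsic} if any two points are joined by a curve whose length is their distance.

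\section{Basic theory}\label{sec:basic}

Throughout the paper, $X$ satisfies the assumptions of Theorem \ref{thm:main}. These are invariant under reversal of the time orientation.

\subsection{Lorentzian length spaces}\label{subsec:LLS}

We refer to \cite{KS} for the full definitions and recall only what will be used. The relations $\ll\,\subset\,\leq$ on the metric space $(X,d)$ are transitive, $\leq$ is reflexive, and $x\ll y$ if and only if $\tau(x,y)>0$. For $x\leq y\leq z$ we have the reverse triangle inequality $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$. The $\tau$-length $L_\tau$ of causal curves is additive under concatenation and is at most the time separation of the endpoints. If it is equal to it, the curve is a \emph{maximiser}. A \emph{complete timelike line} is an inextendible timelike curve which maximises between any two of its points and has infinite $\tau$-length in both directions.

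\begin{Proposition}[Standard facts]\label{prop:facts}
A regularly localisable, globally hyperbolic Lorentzian length space has the following properties.
\begin{enumerate}
\item Causal diamonds are compact, and $I^\pm(x)\neq\emptyset$ for every $x$.
\item $\tau$ is finite and continuous.
\item The timelike diamonds are a subbasis of the topology.
\item Any two distinct points $x\leq y$ are joined by a maximiser. If $x\ll y$, every such maximiser $c$ is timelike, i.e.\ $c(s)\ll c(t)$ for $s<t$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Item (i) is part of the definitions of global hyperbolicity and localisability. For the others see \cite[Thm.\ 3.28, Thm.\ 3.26, Thm.\ 3.30, Thm.\ 3.18]{KS}.
\end{proof}

In particular, the sets $I^\pm(x)$ are open, and $\tau(x,x)=0$ by finiteness and the reverse triangle inequality.

\begin{definition}[Segments and lines]
A \emph{segment} from $x$ to $y\gg x$ is a continuous curve $\sigma:[0,1]\to X$ from $x$ to $y$ with $\tau(\sigma(\lambda),\sigma(\mu))=(\mu-\lambda)\tau(x,y)$ for $\lambda\leq\mu$. A \emph{line} is a map $\alpha:\R\to X$, not assumed to be continuous, with $\tau(\alpha(s),\alpha(t))=t-s$ for $s\leq t$. For a line $\alpha$ we set $I(\alpha):=\bigcup_{t>0}I(\alpha(-t),\alpha(t))$.
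\end{definition}

Along a timelike maximiser $\tau$ is additive, so the signed time separation from a fixed point of the curve is a continuous, strictly increasing parameter. Hence any $x\ll y$ are joined by a segment, and the complete timelike line of Theorem \ref{thm:main} can be reparametrised as a line $\gamma:\R\to X$.

\begin{Lemma}\label{lem:top}
Lines are continuous, and $J^+(x)$ is the closure of $I^+(x)$ for every $x\in X$.
\end{Lemma}
\begin{proof}
Let $\alpha$ be a line and $t_n\searrow t$. The points $\alpha(t_n)$ eventually lie in the compact set $J(\alpha(t),\alpha(t+1))$, and any accumulation point $z$ satisfies $\tau(\alpha(t),z)=0$ and $\tau(z,\alpha(t+1))=1$. If $z\neq\alpha(t)$, maximisers from $\alpha(t)$ to $z$ and from $z$ to $\alpha(t+1)$ concatenate to a maximiser of length $1$ which is not timelike. This contradicts Proposition \ref{prop:facts}(iv). So $\alpha(t_n)\to\alpha(t)$, and left continuity follows by time reversal.

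Now let $y\in X$ and choose $w\gg y$. If $x\leq y$, a segment from $y$ to $w$ lies in $I^+(x)$ except possibly for its initial point, so $y\in\overline{I^+(x)}$. Conversely, a sequence in $I^+(x)$ converging to $y$ eventually lies in the compact set $J(x,w)$, so $x\leq y$.
\end{proof}

\begin{definition}[Lorentzian product]
For a metric space $(S,d_S)$, the \emph{Lorentzian product} $\R\times S$ carries the product topology. One sets $(s,a)\leq(t,a')$ if $t-s\geq d_S(a,a')$, and $(s,a)\ll(t,a')$ if this inequality is strict. The time separation is $\sqrt{(t-s)^2-d_S(a,a')^2}$ if $(s,a)\leq(t,a')$, and $0$ otherwise.
\end{definition}

Here too each causal future is the closure of the timelike future. The timelike diamonds generate the topology: they are open, and $I((t-\varepsilon,a),(t+\varepsilon,a))$ is a neighbourhood of $(t,a)$ contained in $(t-\varepsilon,t+\varepsilon)\times B_\varepsilon(a)$.

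\subsection{Curvature bounds}

A \emph{timelike triangle} consists of three pairwise timelike related points and maximisers joining them. It has a comparison triangle in $\R^{1,1}$, possibly degenerate, with the same side lengths. \emph{Global non-negative timelike curvature} means that $\tau(p,q)\leq\bar\tau(\bar p,\bar q)$ for all points $p,q$ on any timelike triangle, where $\bar p,\bar q$ are the corresponding points on the comparison triangle. We use this only through the following inequality, cf.\ \cite[Sec.\ 4.3]{BKR}.

\begin{Lemma}[Comparison inequality]\label{lem:comp}
Let $x\ll z\ll y$ with $\tau(x,z)=\lambda\tau(x,y)$ and $\tau(z,y)=(1-\lambda)\tau(x,y)$. If $p$ is timelike related to each of $x,y,z$, then
\begin{equation}\label{eq:comp}
T(p,z)^2\leq(1-\lambda)T(p,x)^2+\lambda T(p,y)^2-\lambda(1-\lambda)\tau(x,y)^2 .
\end{equation}
\end{Lemma}
\begin{proof}
Maximisers from $x$ to $z$ and from $z$ to $y$ concatenate to a maximiser. Take it as a side of a timelike triangle with vertices $p,x,y$. In the comparison triangle, $\bar z=(1-\lambda)\bar x+\lambda\bar y$. Since $T(p,z)>0$, the curvature bound shows that $\bar z-\bar p$ is timelike and $T(p,z)^2\leq Q(\bar z-\bar p)$, where $Q(v)=v_0^2-v_1^2$. As for every quadratic form,
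\[
Q(\bar z-\bar p)=(1-\lambda)Q(\bar x-\bar p)+\lambda Q(\bar y-\bar p)-\lambda(1-\lambda)Q(\bar y-\bar x),
\]
and this is the right hand side of \eqref{eq:comp}.
\end{proof}

Similarly, a strictly intrinsic metric space $S$ has \emph{Alexandrov curvature $\geq0$} if
\begin{equation}\label{eq:alex}
d_S(o,c(\lambda))^2\geq(1-\lambda)d_S(o,c(0))^2+\lambda d_S(o,c(1))^2-\lambda(1-\lambda)d_S(c(0),c(1))^2
\end{equation}
for all $o\in S$, all constant speed shortest paths $c:[0,1]\to S$ and all $\lambda\in(0,1)$. The right hand side is the corresponding squared distance in the Euclidean comparison triangle, so this is the global form of the usual condition \cite[Sec.\ 4.1]{BBI}.

\section{Lines and radar coordinates}\label{sec:lines}

\subsection{The time separation from a line}

In this subsection $\alpha$ is an arbitrary line. For $p\in I(\alpha)$, the sets $\{t:\alpha(t)\ll p\}$ and $\{t:p\ll\alpha(t)\}$ are non-empty, open and disjoint. By transitivity they have the form $(-\infty,u)$ and $(v,\infty)$ with $u\leq v$.

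\begin{definition}[Radar coordinates]
The \emph{radar time} and \emph{radar distance} of $p\in I(\alpha)$ are $b_\alpha(p):=(u+v)/2$ and $r_\alpha(p):=(v-u)/2\geq0$. Thus
\begin{equation}\label{eq:cones}
\alpha(t)\ll p\iff t<b_\alpha(p)-r_\alpha(p),\qquad p\ll\alpha(t)\iff t>b_\alpha(p)+r_\alpha(p).
\end{equation}
\end{definition}

Note that $b_\alpha(\alpha(t))=t$ and $r_\alpha(\alpha(t))=0$.

\begin{Proposition}[Radar formula]\label{prop:radar}
If $p\in I(\alpha)$ is timelike related to $\alpha(t)$, then
\begin{equation}\label{eq:radar}
T(p,\alpha(t))^2=(t-b_\alpha(p))^2-r_\alpha(p)^2 .
\end{equation}
\end{Proposition}
\begin{proof}
Let $g(t):=T(p,\alpha(t))$. This function is continuous, positive on $D:=\R\setminus[u,v]$, and zero on $[u,v]$. For $s<u$ and $t>v$, the reverse triangle inequality gives
\[
s+g(s)\leq t-g(t),
\]
and it also shows that each side is a non-increasing function of its variable. Hence there are finite limits
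\[
b^-:=\lim_{s\to-\infty}(s+g(s))\ \leq\ \lim_{t\to\infty}(t-g(t))=:b^+ .
\]
The function $h(t):=g(t)^2-t^2=(g(t)-t)(g(t)+t)$ therefore satisfies $h(t)/t\to-2b^\pm$ as $t\to\pm\infty$.

Applied to three points of $\alpha$ with parameters in $D$, inequality \eqref{eq:comp} says precisely that $h$ satisfies the convexity inequality at these parameters. No condition on the parameters in between is needed. So for $t_1<t_2$ in $D$ and large $t$,
\[
\frac{h(t_1)-h(-t)}{t_1+t}\leq\frac{h(t_2)-h(t_1)}{t_2-t_1}\leq\frac{h(t)-h(t_2)}{t-t_2}.
\]
As $t\to\infty$, the left hand side tends to $-2b^-$ and the right hand side to $-2b^+\leq-2b^-$. Thus all chords of $h|_D$ have the same slope, and $g^2$ agrees on $D$ with a monic quadratic polynomial $P$. By continuity $P(u)=P(v)=0$. If $u=v$, this zero is double because $P>0$ on $D$. In either case $P(t)=(t-u)(t-v)$, which is \eqref{eq:radar}.
\end{proof}

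It follows from \eqref{eq:radar} that $b_\alpha$ is both the future and the past Busemann function of $\alpha$:
\begin{equation}\label{eq:bus}
b_\alpha(p)=\lim_{t\to\infty}\big(t-\tau(p,\alpha(t))\big)=\lim_{t\to-\infty}\big(t+\tau(\alpha(t),p)\big).
\end{equation}

\begin{Lemma}[Radar time is affine]\label{lem:affine}
The function $b_\alpha$ is continuous on $I(\alpha)$ and affine along every segment in $I(\alpha)$. For $x\ll y$ in $I(\alpha)$,
\begin{equation}\label{eq:steep}
\tau(x,y)\leq b_\alpha(y)-b_\alpha(x).
\end{equation}
\end{Lemma}
\begin{proof}
On the open set $I(\alpha(-t),\alpha(t))$, \eqref{eq:radar} gives $4t\,b_\alpha(p)=\tau(\alpha(-t),p)^2-\tau(p,\alpha(t))^2$. This proves continuity. Inequality \eqref{eq:steep} follows from \eqref{eq:bus} and $\tau(x,y)+\tau(y,\alpha(t))\leq\tau(x,\alpha(t))$ for large $t$.

Let $\sigma$ be a segment in $I(\alpha)$ from $x$ to $y$ and let $z=\sigma(\lambda)$, $0<\lambda<1$. For large $|t|$ we may take $p=\alpha(t)$ in \eqref{eq:comp} and insert \eqref{eq:radar}. The terms $t^2$ cancel, and we are left with
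\[
2t\,\big[(1-\lambda)b_\alpha(x)+\lambda b_\alpha(y)-b_\alpha(z)\big]\leq C,
\]
where $C$ does not depend on $t$. Letting $t\to\pm\infty$ shows that the bracket vanishes.
\end{proof}

\begin{Proposition}[Lines have no horizons]\label{prop:global}
$I(\alpha)=X$.
\end{Proposition}
\begin{proof}
We claim that $I^+(x)\subset I(\alpha)$ for all $x\in I(\alpha)$. Otherwise some segment $\sigma$ starting at $x$ leaves the open set $I(\alpha)$, for the first time at $\lambda_0>0$, say. Along $\sigma|_{[0,\lambda_0)}$, the function $b_\alpha$ is affine and hence bounded, while $b_\alpha-r_\alpha$ is non-decreasing by \eqref{eq:cones}. So
\[
b_\alpha+r_\alpha=2b_\alpha-(b_\alpha-r_\alpha)
\]
stays below some $M\in\R$. For $\lambda<\lambda_0$ we thus have $\sigma(\lambda)\ll\alpha(M)$, and so $\tau(\sigma(\lambda),\alpha(M+1))\geq1$. By continuity, $\sigma(\lambda_0)\ll\alpha(M+1)$. Since also $x\ll\sigma(\lambda_0)$, we get $\sigma(\lambda_0)\in I(\alpha)$, a contradiction. By time reversal, $I^-(x)\subset I(\alpha)$ as well.

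Now let $p\in\overline{I(\alpha)}$ and choose $q\gg p$. The neighbourhood $I^-(q)$ of $p$ meets $I(\alpha)$, so the claim gives first $q\in I(\alpha)$ and then $p\in I(\alpha)$. Hence $I(\alpha)$ is open, closed and non-empty, and $X$ is connected.
\end{proof}

\subsection{Vertical lines}

We return to the given line $\gamma$ and write $b:=b_\gamma$ and $r:=r_\gamma$. By Proposition \ref{prop:global}, the radar coordinates of every line are defined on all of $X$.

\begin{definition}[Vertical lines]
A line $\alpha$ is \emph{vertical} if $b(\alpha(t))=t$ for all $t\in\R$. The set of vertical lines is denoted by $S$.
\end{definition}

\begin{Proposition}[Existence]\label{prop:exist}
Every $p\in X$ lies on a vertical line.
\end{Proposition}
\begin{proof}
For integers $n>|b(p)|+r(p)$ we have $\gamma(-n)\ll p\ll\gamma(n)$. Let $\alpha_n:\R\to X$ traverse a segment from $\gamma(-n)$ to $p$ on $[-n,b(p)]$ and a segment from $p$ to $\gamma(n)$ on $[b(p),n]$, both affinely reparametrised, and let $\alpha_n=\gamma$ elsewhere. Since $b$ is affine along segments, $b(\alpha_n(t))=t$ for all $t$. By \eqref{eq:radar}, the two segments are traversed with the constant $\tau$-speeds
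\[
k_n^\pm=\sqrt{1-\frac{r(p)^2}{(n\mp b(p))^2}}\,,
\]
where $k_n^+$ belongs to the future one. The reverse triangle inequality and \eqref{eq:steep} give
\begin{equation}\label{eq:speed}
\min\{k_n^-,k_n^+\}\,(t-s)\leq\tau(\alpha_n(s),\alpha_n(t))\leq t-s\qquad(-n\leq s\leq t\leq n).
\end{equation}
For $b(p)\leq t<n$, another application of \eqref{eq:radar} yields
\[
r(\alpha_n(t))^2=(n-t)^2-\tau(\alpha_n(t),\gamma(n))^2=(n-t)^2\big(1-(k_n^+)^2\big)\leq r(p)^2 .
\]
The same bound holds for $-n<t\leq b(p)$ by time reversal, and trivially for $|t|\geq n$. By \eqref{eq:cones}, $\alpha_n(t)$ therefore lies in the compact set
\[
K_t:=J\big(\gamma(t-r(p)-1),\gamma(t+r(p)+1)\big),
\]
which does not depend on $n$. By Tychonoff's theorem for $\prod_{t\in\R}K_t$, a subnet of $(\alpha_n)$ converges pointwise to a map $\alpha:\R\to X$. As $k_n^\pm\to1$ and $\tau$ is continuous, \eqref{eq:speed} shows that $\alpha$ is a line. It is vertical because $b$ is continuous, and $\alpha(b(p))=p$.
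\end{proof}

\begin{Proposition}[Vertical lines are parallel]\label{prop:parallel}
For $\alpha,\beta\in S$, the number $d_S(\alpha,\beta):=r_\beta(\alpha(s))$ is independent of $s$ and symmetric in $\alpha,\beta$. Moreover,
\begin{equation}\label{eq:product}
\tau(\alpha(s),\beta(t))=
\begin{cases}
\sqrt{(t-s)^2-d_S(\alpha,\beta)^2}&\text{if }t-s>d_S(\alpha,\beta),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{Proposition}
\begin{proof}
Let $x\in X$. By \eqref{eq:steep} for $b$, we have $\tau(x,\alpha(t))\leq t-b(x)$ for $t$ near $+\infty$ and $\tau(\alpha(t),x)\leq b(x)-t$ for $t$ near $-\infty$. The two limits in \eqref{eq:bus} then give $b_\alpha(x)\geq b(x)$ and $b_\alpha(x)\leq b(x)$, respectively. So $b_\alpha=b$, and likewise $b_\beta=b$.

Whenever $\alpha(s)\ll\beta(t)$, formula \eqref{eq:radar} for the line $\beta$ and for the line $\alpha$ now reads
\[
r_\beta(\alpha(s))^2=(t-s)^2-\tau(\alpha(s),\beta(t))^2=r_\alpha(\beta(t))^2 .
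\]
For any two values of $s$, one sufficiently large $t$ serves for both. Hence $r_\beta\circ\alpha$ is constant. By symmetry so is $r_\alpha\circ\beta$, and the two constants agree. Now \eqref{eq:product} is \eqref{eq:cones} and \eqref{eq:radar} for the line $\beta$ and the point $\alpha(s)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to read off Theorem \ref{thm:main} from \eqref{eq:product}.

\begin{Lemma}
$(S,d_S)$ is a metric space.
\end{Lemma}
\begin{proof}
We know that $d_S$ is non-negative and symmetric, and $d_S(\alpha,\alpha)=r_\alpha(\alpha(0))=0$. If $s>d_S(\alpha,\beta)$ and $t>d_S(\beta,\eta)$, then $\alpha(0)\ll\beta(s)\ll\eta(s+t)$, so $s+t>d_S(\alpha,\eta)$. This gives the triangle inequality.

If $d_S(\alpha,\beta)=0$, then $\beta(t-\varepsilon)\ll\alpha(t)\ll\beta(t+\varepsilon)$ for all $t$ and all $\varepsilon>0$. A timelike diamond containing $\beta(t)$ contains $\beta(t\pm\varepsilon)$ for small $\varepsilon$, and hence contains $\alpha(t)$. These diamonds are a subbasis of a Hausdorff topology, so $\alpha(t)=\beta(t)$.
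\end{proof}

\begin{Proposition}[The splitting map]\label{prop:map}
The map $f:\R\times S\to X$, $f(t,\alpha):=\alpha(t)$, is a homeomorphism. It preserves $\tau$, and $q\leq q'$ if and only if $f(q)\leq f(q')$.
\end{Proposition}
\begin{proof}
The map is onto by Proposition \ref{prop:exist}. If $\alpha(s)=\beta(t)$, then applying $b$ gives $s=t$, and $d_S(\alpha,\beta)=r_\beta(\beta(t))=0$. So $f$ is a bijection, and it preserves $\tau$ by \eqref{eq:product}. It therefore matches up the timelike diamonds of the two spaces. These generate both topologies, so $f$ is a homeomorphism. In both spaces $J^+(x)=\overline{I^+(x)}$ by Lemma \ref{lem:top} and the remark on products following it. Hence $f$ and $f^{-1}$ preserve $\leq$.
\end{proof}

The last step shows that the factor has the required properties. For its curvature, compare \cite[Thm.\ 5.7]{AGKS}.

\begin{Proposition}[The factor]\label{prop:factor}
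$S$ is proper and strictly intrinsic, and has Alexandrov curvature $\geq0$.
\end{Proposition}
\begin{proof}
If $\bar B$ is the closed ball of radius $R$ about $\alpha\in S$, then $\{0\}\times\bar B$ is a closed subset of the compact set $f^{-1}\big(J(\alpha(-R),\alpha(R))\big)$. So $S$ is proper.

Let $\alpha,\beta\in S$, $\ell:=d_S(\alpha,\beta)$ and $L>\ell$, and let $\sigma$ be a segment from $\alpha(0)$ to $\beta(L)$. Since $b$ is affine along $\sigma$, we can write $\sigma(\lambda)=f(\lambda L,c(\lambda))$ with $c:[0,1]\to S$. For $\lambda<\mu$, \eqref{eq:product} gives
\[
d_S(c(\lambda),c(\mu))^2=(\mu-\lambda)^2L^2-(\mu-\lambda)^2(L^2-\ell^2)=(\mu-\lambda)^2\ell^2 .
\]
Thus $c$ is a curve of length $\ell$ from $\alpha$ to $\beta$, and $S$ is strictly intrinsic.

Conversely, let $c:[0,1]\to S$ be any constant speed shortest path, of length $\ell$, and let $L>\ell$. By \eqref{eq:product}, $\sigma(\lambda):=f(\lambda L,c(\lambda))$ is a segment. Given $o\in S$, put $d_\lambda:=d_S(o,c(\lambda))$ and choose $R>d_0$. Then $p:=f(-R,o)\ll\sigma(0)$, and \eqref{eq:comp} for $p$ and $\sigma$ reads
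\[
(R+\lambda L)^2-d_\lambda^2\leq(1-\lambda)(R^2-d_0^2)+\lambda\big((R+L)^2-d_1^2\big)-\lambda(1-\lambda)(L^2-\ell^2).
\]
The terms involving $R$ and $L$ cancel, and what remains is \eqref{eq:alex}.
\end{proof}

Propositions \ref{prop:map} and \ref{prop:factor} together prove Theorem \ref{thm:main}.

\section{Applications and outlook}\label{sec:appl}

Timelike geodesic prolongation, which asks that every maximising timelike segment extend beyond its endpoints as a geodesic, is a real restriction. The flat strip $\R\times[0,1]\subset\R^{1,1}$ satisfies all the assumptions of Theorem \ref{thm:main}, but a slanted segment that hits its boundary cannot be prolonged. So the theorem now applies to spaces with timelike boundary.

Prolongation also had to be imposed separately on $C^1$-spacetimes in \cite[Sec.\ 6]{BORS}. As noted there, a globally hyperbolic $C^1$-spacetime induces a regularly localisable Lorentzian length space. Theorem \ref{thm:main} therefore gives the following.

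\begin{Corollary}[$C^1$-spacetimes]
If a connected, globally hyperbolic $C^1$-spacetime has global non-negative timelike curvature and contains a complete timelike line, then the induced Lorentzian length space splits as in Theorem \ref{thm:main}.
\end{Corollary}

Propositions \ref{prop:radar} and \ref{prop:global} use compactness of causal diamonds only through the continuity of $\tau$ and of lines and the existence of maximisers. It would be interesting to know whether the limit in Proposition \ref{prop:exist} can be obtained from a completeness assumption instead, which would allow factors that are not locally compact.

\end{document}
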